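\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\so{\mathfrak{so}}
\def\sll{\mathfrak{sl}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\hf{\tfrac12}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of simple $U'_q\so_n$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification of the
finite-dimensional simple $U'_q\so_n$-modules, for every complex $q\neq0$
which is not a root of unity and for $q=\pm1$. It covers the classical and
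the non-classical series, including their existence, irreducibility and
characters. Complete reducibility follows as well.
\end{abstract}

\maketitle

The algebra $U'_q\so_n$ of Gavrilik and Klimyk \cite{GK} has two kinds of
finite-dimensional simple modules when $q$ is not a root of unity. Each
dominant integral weight $\la$ of $\so_n$ gives one classical module, whose
character is given by Weyl's formula. If the coordinates of $\la$ are
positive and lie in $\hf+\Z$, there are also $2^{n-1}$ non-classical modules,
whose dimension is smaller by the factor $2^{\lfloor(n-1)/2\rfloor}$.
There are no others. Iorgov and Klimyk \cite{IK} proved this with
Gelfand--Tsetlin bases. Wenzl \cite[Theorem 5.9]{W1} derived it from a theory
of Verma modules, relying on earlier work for a supply of representations and
for irreducibility. The proof given here assumes nothing about
representations of $U'_q\so_n$. It uses only textbook facts about $\so_n$,
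$U_q\sll_2$ and Clifford algebras.

The argument rests on four observations. First, two copies of a
$U'_q\so_3$-module form a $U_q\sll_2$-module, which determines the
eigenvalues of the generators. Secondly, a single use of the defining
relations pushes up any local minimum in a path of weights. This does the
work of a PBW theorem. Thirdly, the full twist of the braid group acts on a
highest weight module by a scalar, and its determinant shows that the module
is simple. Finally, tensoring with a Clifford module turns non-classical
modules for $q$ into classical modules for $-q$.

Section 1 fixes notation and reviews earlier work. Section 2 deals with
eigenvalues and braid operators, and Section 3 with highest weight modules.
The classical modules are constructed and shown to be simple in Section 4.
Section 5 treats the non-classical ones and contains the classification,
Theorem \ref{main}. The last two sections, which are not needed for the
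proof, comment on roots of unity and compare the different approaches.

\section{Definitions and earlier work}

\subsection{Definitions}\label{defs}
Let $n\ge3$. The complex algebra $U=U'_q\so_n$ has generators
$B_1,\dots,B_{n-1}$, where $B_i$ and $B_j$ commute for $|i-j|>1$, and
\begin{equation}\label{rel}
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\qquad\text{for }|i-j|=1,
\end{equation}
with $[2]=q+q^{-1}$. There are $k=\lfloor n/2\rfloor$ generators of odd index
and $h=\lfloor(n-1)/2\rfloor$ of even index. Replacing some of the $B_i$ by
$-B_i$ turns a module into another one, which we call a {\it sign twist}.
All $U$-modules other than Verma modules are finite-dimensional.
Until Section \ref{classif}, $q$ is not a root of unity. We fix $q^{1/8}$
and put
$$\br{x}=\frac{x-x^{-1}}{q-q^{-1}},\qquad [m]=\br{q^m},\qquad
[m]_+=\br{\sqrt{-1}\,q^m}=[-m]_+\qquad(m\in\hf\Z),$$
$$\Sigma_0=\{[m]:m\in\Z\},\quad \Sigma_{1/2}=\{[m]:m\in\hf+\Z\},\quad
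\Sigma_+=\{[m]_+:m=\hf,\tfrac32,\dots\}.$$
We have $\br x=\br y$ only for $y=x$ and $y=-x^{-1}$. So the numbers listed
in $\Sigma_0$, $\Sigma_{1/2}$, $\Sigma_+$ and $-\Sigma_+$ are all different.

Weights of $\so_n$ are vectors in $\R^k$, with orthonormal basis
$\ep_1,\dots,\ep_k$, and we set $\ep_{k+1}=0$. We order weights
{\it lexicographically}; the positive roots are those which are $>0$.
A weight $\la$ in $\Z^k$ or $(\hf+\Z)^k$ is {\it dominant} if
$\la_1\ge\dots\ge\la_k\ge0$ for $n$ odd, and
$\la_1\ge\dots\ge\la_{k-1}\ge|\la_k|$ for $n$ even. We write $\bar\la$ for
$\la$ with its last coordinate negated. The simple $\so_n$-module with
highest weight $\la$ has dimension $D_\la$ and weight multiplicities
$d_\la(\mu)$. The following standard facts are all that we quote.

\smallskip
(A) For $q=1$, the assignment $B_i\mapsto L_{i,i+1}$, where
$L_{ab}=\sqrt{-1}(E_{ab}-E_{ba})$, identifies $U$ with $U\so_n$
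(see \cite[Section 2]{IK}). We use the Cartan--Weyl theory of its modules
\cite{Hu}. In particular, a finite-dimensional highest weight module is
simple, and $\sum_{a<b}L_{ab}^2$ acts on it by $c(\la)=(\la,\la+2\rho)$.
Here $\la$ is the highest weight and $2\rho$ is the sum of the positive
roots. If $\mu\ne\la$ are dominant and $\la-\mu$ is a sum of positive roots,
then $c(\mu)<c(\la)$.

\smallskip
(B) Let $E,F,K^{\pm1}$ act on a finite-dimensional space, with $KE=q^2EK$,
$KF=q^{-2}FK$ and $EF-FE=\br K$. Then $K$ is diagonalizable with eigenvalues
$\pm q^j$, $j\in\Z$. For $j\ge0$, the operator $F^j$ is injective on the
eigenspaces for $\pm q^j$. See \cite[Chapter 2]{J}.

\smallskip
(C) Let $\Gamma$ be the algebra generated by $\ga_1,\dots,\ga_{n-1}$, where
$\ga_i^2=1$, and $\ga_i,\ga_j$ anticommute for $|i-j|=1$ and commute
otherwise. This is the even Clifford algebra of $\C^n$. It has one simple
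module for $n$ odd. For $n$ even it has two, exchanged by
$\ga_{n-1}\mapsto-\ga_{n-1}$. These modules have dimension $2^h$. In their
direct sum, each element of $\{\pm1\}^k$ occurs exactly once as a joint
eigenvalue of $\ga_1,\ga_3,\dots,\ga_{2k-1}$. See \cite[Lecture 20]{FH}.

\subsection{Earlier work}
Several of our tools have appeared before. We list their sources here, and
prove below whatever we use.

1. Highest weights for $U$, and the splitting of $B_{2i}$ into
weight-dependent raising and lowering operators, go back to Klimyk \cite{Kl}.
They were developed by Wenzl \cite{W1} and Watanabe \cite{Wa}, whose
approaches are the closest to ours. Watanabe also uses the classical limit,
a method due to Lusztig \cite{Lu} for quantum groups. The tensor product in
Lemma \ref{tensor} comes from the coideal embedding $U\subset U_q\sll_n$ of
\cite{N} and \cite{L}.

2. Havl\'{\i}\v cek, Klimyk and Po\v sta \cite{HKP} constructed
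$U'_q\so_3$-modules from a homomorphism into a localization of $U_q\sll_2$.
The proof of Lemma \ref{spectrum} reverses their construction.

3. Braid group automorphisms of $U$ can be found in \cite{MR} and \cite{KP}.
Operators implementing them on modules were studied by Wang and Zhang
\cite{WZ}, by Bodish and Motorin \cite{BM}, and in the non-classical case by
Bodish, Elias and Rose \cite{BER}. Our $T_i$ are versions of these operators.
Controlling a twist through determinants is an old idea, see Vafa \cite{V}.

4. Wenzl \cite[Section 2.3]{W2} observed that alternating signs turn a
classical $U'_q\so_3$-module into a $U'_{-q}\so_3$-module, which is
non-classical for half-integral weights. Section 5 builds on this.

\section{Eigenvalues and braid operators}

\subsection{Passing to $U_q\sll_2$}

\begin{lemma}\label{spectrum}
On any $U$-module $M$, each $B_i$ is diagonalizable with eigenvalues in
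$\Sigma_0\cup\Sigma_{1/2}\cup\Sigma_+\cup-\Sigma_+$.
\end{lemma}

\begin{proof}
Let $A=B_i$, let $B$ be one of $B_{i\pm1}$, and put $C=q^{-1}AB-BA$.
By \eqref{rel},
\begin{equation}\label{abc}
BA=q^{-1}AB-C,\qquad CA=qAC-B,\qquad qCB-BC=A.
\end{equation}
Form $\tilde M=\C[X^{\pm1}]\otimes_{\C[y]}M$, where $y$ acts as $\br X$ on
the first factor and as $A$ on the second. Then $\tilde M=M\oplus XM$, and
$\br X$ acts as $A$ on both summands. For $v\in M$ set $e(v)=XBv+Cv$.
The first two relations in \eqref{abc} give
$$e(Av)=(q^{-1}\br X-X^{-1})\,XBv+(q\br X-X)\,Cv=\br{q^{-1}X}\,e(v).$$
So the first of the following operators on $\tilde M$ is well-defined:
$$E(f(X)v)=f(q^{-1}X)(XBv+Cv),\qquad F(f(X)v)=f(qX)(X^{-1}Bv-Cv).$$
So is the second, being the conjugate of $-E$ by the involution
$X\mapsto-X^{-1}$, which fixes $\br X$. We have $XE=qEX$, $XF=q^{-1}FX$, and
for $v\in M$
\begin{align*}
EFv&=qB^2v+qX^{-1}CBv-XBCv-C^2v,\\
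FEv&=qB^2v-qXCBv+X^{-1}BCv-C^2v.
\end{align*}
By the third relation, $EF-FE=(X+X^{-1})\br X=\br{X^2}$ on $M$, and hence on
$\tilde M$. Thus (B) applies with $K=X^2$. It follows that $X$ is
diagonalizable with eigenvalues $\zeta q^m$, where $\zeta^4=1$ and
$m\in\hf\Z$. So $A$ is diagonalizable with eigenvalues $[m]$ or $\pm[m]_+$.

It remains to exclude $\pm[m]_+$ for integers $m\ge0$. If $Av=\br xv$ with
$v\neq0$, then $X$ has minimal polynomial $(X-x)(X+x^{-1})$ on the span of
$v$ and $Xv$. Hence $x$ is an eigenvalue of $X$, and $x\ne-x^{-1}$ because
$X$ is diagonalizable. So for $\zeta=\pm\sqrt{-1}$, the number $\br\zeta$ is
not an eigenvalue of $A$, and $\zeta$ is not an eigenvalue of $X$. Now if
$\br{\zeta q^m}$ were an eigenvalue of $A$, then $\zeta q^m$ would be one of
$X$. Applying $F^m$ would give the eigenvalue $\zeta$, by (B).
\end{proof}

\subsection{Braid operators}\label{braids}
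Call $a,b\in\C$ {\it neighbors} if $a^2-[2]ab+b^2=1$. The neighbors of
$\br x$ are $\br{qx}$ and $\br{q^{-1}x}$. If $Q_a$ denotes the projection
onto the $a$-eigenspace of $B_i$, and $|i-j|=1$, then \eqref{rel} says that
\begin{equation}\label{nb}
Q_aB_jQ_b=0\quad\text{unless $a$ and $b$ are neighbors.}
\end{equation}
Let $p=-\sqrt{-1}\,q^{1/2}$, so that $p^2=-q$. Define a function $t$ on
$\Sigma_0\cup\Sigma_{1/2}\cup\Sigma_+$ by
$$t([m])=(-\sqrt{-1})^{\lfloor m\rfloor}q^{m^2/2},\qquad t([m]_+)=q^{m^2/2}.$$
For neighbors $a,b$ we then have
\begin{equation}\label{tt}
t(a)/t(b)=pa+p^{-1}b.
\end{equation}
Indeed, both sides equal $px$ if $a=\br{qx}$ and $b=\br x$ with $x=q^m$ or
$x=\sqrt{-1}\,q^m$. Exchanging $a$ and $b$ inverts both sides, since
$(pa+p^{-1}b)(pb+p^{-1}a)=a^2-[2]ab+b^2$.

\begin{lemma}\label{braid}
Suppose that no $B_i$ has an eigenvalue in $-\Sigma_+$ on $M$, and let
$T_i=t(B_i)$.

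(a) If $|i-j|=1$, then $T_jT_iB_j=B_iT_jT_i$. In particular, all the $B_i$
are conjugate, and so are all the $T_i$.

(b) Let $\Delta_2=T_1$ and $\Delta_r=T_1\cdots T_{r-1}\Delta_{r-1}$. Then
$Z=\Delta_n^2$, a product of $n(n-1)$ factors $T_i$, commutes with $U$.
\end{lemma}

\begin{proof}
Using \eqref{nb} and \eqref{tt}, first for the eigenspaces of $B_i$ and then
for those of $B_j$, we get
$$T_iB_jT_i^{-1}=pB_iB_j+p^{-1}B_jB_i=T_j^{-1}B_iT_j.$$
This proves (a). Note that $T_i$ commutes with $B_j$ and $T_j$ if
$|i-j|\ne1$. By induction, this gives
$\Delta_r=\Delta_{r-1}T_{r-1}\cdots T_1$.
We claim that $\Delta_rB_i=B_{r-i}\Delta_r$ for $i<r$, which is clear for
$r=2$. By (a),
$$T_1\cdots T_{r-1}B_i=B_{i+1}T_1\cdots T_{r-1}\quad(i\le r-2),\qquad
T_{r-1}\cdots T_1B_{r-1}=B_{r-2}T_{r-1}\cdots T_1.$$
The claim follows by induction, from the first formula for $\Delta_r$ if
$i\le r-2$, and from the second if $i=r-1$. It implies (b).
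\end{proof}

We call $M$ {\it integral}, {\it half-integral} or {\it positive} if all
eigenvalues of all $B_i$ lie in $\Sigma_0$, $\Sigma_{1/2}$ or $\Sigma_+$
respectively. In the first two cases $M$ is {\it classical}. It is then the
direct sum of its weight spaces
$$M_\mu=\{v\in M: B_{2i-1}v=[\mu_i]v\text{ for }1\le i\le k\},$$
and its {\it character} is the function $\mu\mapsto\dim M_\mu$.

\begin{corollary}\label{types}
(a) An indecomposable module is classical or a sign twist of a positive module.

(b) The character of a classical module is invariant under the Weyl group.
In particular, its largest weight is dominant.
\end{corollary}

\begin{proof}
Each of the four sets in Lemma \ref{spectrum} is closed under taking
neighbors. By \eqref{nb}, the eigenspaces of $B_i$ belonging to one of them
add up to a submodule. So on an indecomposable module, each $B_i$ has its
spectrum in a single set. A sign twist removes $-\Sigma_+$, and then all
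$B_i$ have the same spectrum by Lemma \ref{braid}. This proves (a).

For (b), put $g([m])=(-1)^{\lfloor m\rfloor}$. By \eqref{nb},
\begin{equation}\label{sign}
g(B_i)\text{ anticommutes with $B_{i\pm1}$ and commutes with the other }B_j.
\end{equation}
So $g(B_{2i})$ permutes the weight spaces by negating $\mu_i$ and
$\mu_{i+1}$, or only $\mu_k$ if $i=k$. For $i<k$, Lemma \ref{braid}(a) shows
that conjugation by $T_{2i}T_{2i-1}T_{2i+1}T_{2i}$ exchanges $B_{2i-1}$ with
$B_{2i+1}$ and fixes the other odd generators. These symmetries generate the
Weyl group.
\end{proof}

\section{Highest weight modules}\label{hw}

Let $M$ be classical, and let $P_\mu$ be the projection onto $M_\mu$. It is a
polynomial in the odd generators. By \eqref{nb},
\begin{equation}\label{step}
P_\nu B_{2i}P_\mu=0\quad\text{unless}\quad\nu-\mu=\pm\ep_i\pm\ep_{i+1}.
\end{equation}
These differences are roots, and they are positive exactly when the sign of
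$\ep_i$ is $+$.

\begin{lemma}\label{valley}
Let $\nu<\mu$ and $\nu<\kappa$. Then $Y=P_\kappa B_{2i}P_\nu B_{2j}P_\mu$ lies
in the span of $P_\kappa P_\mu$ and the operators
$P_\kappa B_{2r}P_\eta B_{2s}P_\mu$ with $\eta>\nu$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo this span. We may assume $Y\neq0$, so
that $\nu_j=\mu_j-1$ and $\nu_i=\kappa_i-1$. As the relations are unchanged
when read backwards, we may also assume $j\le i$.

Let $j<i$. Since $B_{2i}$ and $B_{2j}$ commute,
$$\sum_\eta P_\kappa B_{2i}P_\eta B_{2j}P_\mu
=\sum_\eta P_\kappa B_{2j}P_\eta B_{2i}P_\mu .$$
In a nonzero term on the right, $\eta$ agrees with $\mu$ in the first $j$
coordinates, so $\eta>\nu$. In a nonzero term on the left, $\eta$ and $\nu$
both agree with $\kappa$ before the $i$-th coordinate and with $\mu$ after
it. Moreover $\eta_i=\kappa_i\pm1\ge\nu_i$, so $\eta\ge\nu$. Hence $Y\equiv0$.

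Let $j=i$, and put $Y_\eta=P_\kappa B_{2i}P_\eta B_{2i}P_\mu$. The relation
\eqref{rel} which is quadratic in $B_{2i}$ and linear in $B_{2l-1}$ gives
$$\sum_\eta\big([\mu_l]-[2][\eta_l]+[\kappa_l]\big)Y_\eta
=[\mu_l]P_\kappa P_\mu\equiv0\qquad(l=i,i+1;\ l\le k).$$
We have $Y_\eta\equiv0$ except possibly for $\eta=\mu-\ep_i\pm\ep_{i+1}$.
For $l=i$ these terms have coefficient
$2[\mu_i]-[2][\mu_i-1]=[\mu_i]-[\mu_i-2]\neq0$, so their sum is $\equiv0$.
If $i=k$ there is only one of them, and we are done. If $i<k$, their
coefficients for $l=i+1$ differ by $[2]([\mu_{i+1}+1]-[\mu_{i+1}-1])\neq0$.
So both are $\equiv0$.
\end{proof}

As in \cite{W1}, a {\it highest weight vector} of weight $[\la]$ is a vector
$v\ne0$ with
\begin{equation}\label{hwv}
B_{2i-1}v=[\la_i]v\quad(i\le k),\qquad
B_{2i-1}B_{2i}v=[\la_i-1]B_{2i}v\quad(i\le h).
\end{equation}
In a classical module this means that $v\in M_\la$ and $P_\nu B_{2i}v=0$ for
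all $i$ and all $\nu>\la$. Any nonzero vector of the largest weight is an
example. Highest weight vectors of weight $[\la]_+$ are defined by writing
$[\ \cdot\ ]_+$ for $[\ \cdot\ ]$ in \eqref{hwv}.

\begin{proposition}\label{unique}
(a) Let the classical module $M$ be generated by a highest weight vector $v$
of weight $[\la]$. Then $M_\la=\C v$, and $\la-\mu$ is a sum of positive
roots for every other weight $\mu$ of $M$.

(b) Simple classical modules with the same largest weight are isomorphic.
\end{proposition}

\begin{proof}
The module $M$ is spanned by the vectors
$P_{\mu^r}B_{2i_r}\cdots P_{\mu^1}B_{2i_1}v$ attached to paths
$\la=\mu^0,\mu^1,\dots,\mu^r$ of weights of $M$, with steps as in
\eqref{step}. Suppose that a path has an interior local minimum.
Lemma \ref{valley} then expresses its vector through paths which are shorter,
or in which this one weight has been increased. As $M$ has finitely many
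weights, this process stops. So paths without interior local minima suffice.
If such a path gives a nonzero vector, its first step goes down, and then so
do all the others. This proves (a).

Let $L,L'$ be as in (b), with nonzero vectors $v,v'$ of the largest weight.
By (a), the submodule $U(v,v')$ of $L\oplus L'$ contains neither $(v,0)$ nor
$(0,v')$. So it meets $L$ and $L'$ trivially, and it projects isomorphically
onto both.
\end{proof}

\section{Classical representations}

\subsection{Construction}
Let $\Lambda^j$ be the vector space with basis $e_a$, where $a$ runs through
the strings in $\{0,1\}^n$ with $j$ ones. Let $s_i$ exchange $a_i$ and
$a_{i+1}$. The next lemma holds over any commutative $\C$-algebra in which
$q$ is a unit.

\begin{lemma}\label{tensor}
If $M$ is a $U$-module, then so is $M\otimes\Lambda^j$, with
$$B_i(v\otimes e_a)=q^{a_i-a_{i+1}}B_iv\otimes e_a
+|a_i-a_{i+1}|\,v\otimes e_{s_ia}.$$
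\end{lemma}

\begin{proof}
Distant generators clearly commute. The relations between $B_i$ and $B_{i+1}$
only involve the substring $a_ia_{i+1}a_{i+2}$, and they are obvious for
$000$ and $111$. Let $A,B$ be the actions of $B_i,B_{i+1}$ on $M$. On the
substrings $100,010,001$ the new actions are
$$\hat A=\begin{pmatrix}qA&1&0\\1&q^{-1}A&0\\0&0&A\end{pmatrix},\qquad
\hat B=\begin{pmatrix}B&0&0\\0&qB&1\\0&1&q^{-1}B\end{pmatrix}.$$
With $H=A^2B+BA^2=[2]ABA+B$ we find
\begin{align*}
\hat A^2\hat B+\hat B\hat A^2&=\begin{pmatrix}
q^2H+2B&[2](qAB+BA)&[2]A\\
{[2]}(AB+qBA)&q^{-1}H+2qB&q^{-1}[2]A^2+1\\
{[2]}A&q^{-1}[2]A^2+1&q^{-1}H\end{pmatrix},\\
\hat A\hat B\hat A&=\begin{pmatrix}
q^2ABA+qB&qAB+BA&A\\
AB+qBA&q^{-1}ABA+B&q^{-1}A^2\\
A&q^{-1}A^2&q^{-1}ABA\end{pmatrix}.
\end{align*}
The first matrix minus $[2]$ times the second is $\hat B$. The other relation
follows by reversing the basis, exchanging $A$ with $B$ and inverting $q$.
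The substrings $011,101,110$ give the same matrices with $q$ inverted.
\end{proof}

\begin{proposition}\label{exist}
For each dominant $\la$ there is a classical module $L(\la)$ with character
$d_\la$ which is generated by a vector of weight $\la$.
\end{proposition}

\begin{proof}
For $n$ even, negating $B_{n-1}$ replaces each weight $\mu$ by $\bar\mu$, and
hence $d_\la$ by $d_{\bar\la}$. So we may assume $\la_k\ge0$.

Let $R$ be the ring of rational functions in $s$ which are regular at $s=1$
and at $s=q^{1/2}$. It is a principal ideal domain. We work over $R$, with
$s$ in place of $q^{1/2}$. The numbers $[m]$, $m\in\hf\Z$, lie in $R$, and
their nonzero differences are units. We consider representations on free
$R$-modules of finite rank which are direct sums of weight spaces.

One such module is $R$, with $B_i=0$. Another is $R\otimes\Gamma$, with
$B_i=[\hf]\ga_i$; here \eqref{rel} holds because $[\hf]^2(2+[2])=1$. Their
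largest weights are $0$ and $(\hf,\dots,\hf)$.

Given such a module $M$ and $j\le k$, consider $M_\mu\otimes\Lambda^j$. The
generator $B_{2i-1}$ only involves the pair $a_{2i-1}a_{2i}$. It acts as
$[\mu_i]$ on $00$ and $11$, and as
$$\begin{pmatrix}s^2[\mu_i]&1\\1&s^{-2}[\mu_i]\end{pmatrix}$$
on $10,01$. This matrix has eigenvalues $[\mu_i\pm1]$, so it is
diagonalizable over $R$. At most $j$ of the pairs are $10$ or $01$, and these
can be the first $j$. Hence $M\otimes\Lambda^j$ is again a sum of weight
spaces, and its largest weight is that of $M$ plus $\ep_1+\dots+\ep_j$.
Repeating this, we reach a module with largest weight $\la$.

Let $N$ be its submodule generated by a vector $v\ne0$ of weight $\la$. The
weight projections are polynomials over $R$ in the odd generators. So $N$ is
the direct sum of its weight spaces, and these are free over $R$. Thus the
specializations of $N$ at $s=1$ and at $s=q^{1/2}$ have the same character.
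Both are generated by the image of $v$, which has the largest weight. By (A),
the character at $s=1$ is $d_\la$. Let $L(\la)$ be the specialization at
$s=q^{1/2}$. It is classical by Corollary \ref{types}(a).
\end{proof}

\subsection{Irreducibility}
For a classical module $N\ne0$ put
$$\theta(N)=\binom n2\,\frac{\sum_\mu\mu_1^2\dim N_\mu}{\dim N}.$$
In the simple $\so_n$-module with highest weight $\la$, each $L_{ab}^2$ is
conjugate to $L_{12}^2$, which has trace $\sum_\mu\mu_1^2d_\la(\mu)$.
Taking the trace of $\sum_{a<b}L_{ab}^2$ therefore gives
\begin{equation}\label{index}
\theta(L(\la))=c(\la).
\end{equation}

\begin{theorem}\label{simple}
A classical module $M$ generated by a highest weight vector $v$ of weight
$[\la]$ is simple and isomorphic to $L(\la)$. Every classical module is a
direct sum of modules $L(\la)$.
\end{theorem}

\begin{proof}
By Proposition \ref{unique} and Corollary \ref{types}, $\la$ is dominant and
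$M_\la=\C v$. The operator $Z$ of Lemma \ref{braid} commutes with $U$, so it
preserves $\C v$ and acts on $M$ by a scalar $z$. Let $N\ne0$ be a
subquotient of $M$. The $T_i$ are polynomials in the $B_i$, so they act on
$N$, where they all have the same determinant. By the definition of $t$,
$$z^{4\dim N}=\det{}_N(T_1)^{4n(n-1)}=q^{4\theta(N)\dim N},$$
where the last exponent is an integer. For two such subquotients $N,N'$ we
get
$$q^{4(\theta(N)-\theta(N'))\dim N\dim N'}=1.$$
As $q$ is not a root of unity, {\it $\theta$ takes the same value on all
nonzero subquotients of $M$.}

We now use induction on the non-negative integer $4c(\la)$. Suppose that $M$
has a simple submodule $L\neq M$. Then $v\notin L$, so the largest weight
$\mu$ of $L$ differs from $\la$. By Proposition \ref{unique}(a) and (A), we
have $c(\mu)<c(\la)$. By induction $L\cong L(\mu)$. In view of \eqref{index},
$L(\la)$ is then not a subquotient of $M$. For $M=L(\la)$ this is absurd, so
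$L(\la)$ is simple. For general $M$, any simple quotient has largest weight
$\la$, and hence is isomorphic to $L(\la)$ by Proposition \ref{unique}(b).
So again there is no such $L$, and $M\cong L(\la)$.

Finally, let $M\ne0$ be any classical module, with largest weight $\la$. The
transposed operators make $M^*$ a module with the same character. Choose
$v\in M_\la$ and $\varphi\in(M^*)_\la$ with $\varphi(v)\ne0$. Both $Uv$ and
$U\varphi$ are isomorphic to $L(\la)$. The annihilator of $U\varphi$ in $M$
is a submodule of codimension $D_\la$ which does not contain $v$. So it is a
complement of $Uv$, and we conclude by induction on $\dim M$.
\end{proof}

\section{Non-classical representations and the classification}

\subsection{Changing $q$ to $-q$}\label{cliff}
We mark by a prime everything which refers to $U'_{-q}\so_n$, with $p$ as the
square root of $-q$. Then
\begin{equation}\label{prime}
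[m]'=(-1)^{\lfloor m\rfloor}[m]_+\qquad\text{for }m\in\hf+\Z.
\end{equation}

\begin{lemma}\label{twist}
The formula $B_i'=B_i\ga_i$ identifies the $U\otimes\Gamma$-modules which are
positive over $U$ with the half-integral $U'_{-q}\so_n$-modules.
\end{lemma}

\begin{proof}
Let $B_i$ be any operators commuting with an action of $\Gamma$, and let
$B_i'=B_i\ga_i$. For $|i-j|=1$ we have
$$(B_i')^2B_j'+[2]B_i'B_j'B_i'+B_j'(B_i')^2-B'_j
=(B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2-B_j)\ga_j.$$
So the $B_i$ satisfy the relations for $q$ if and only if the $B_i'$ satisfy
those for $-q$. If the $B_i$ define a positive module, then \eqref{prime}
shows that the $B'_i$ define a half-integral one, and that $\ga_i=g'(B_i')$.

Conversely, given a half-integral module, put $\ga_i=g'(B_i')$ and
$B_i=B_i'\ga_i$. The function $g'$ is odd on $\Sigma'_{1/2}$. So by
\eqref{sign}, $\ga_j$ anticommutes with both $B_i'$ and $\ga_i$ if $|i-j|=1$,
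and it commutes with both otherwise. Thus the $\ga_j$ define an action of
$\Gamma$ commuting with all $B_i$. By \eqref{prime}, the eigenvalues of $B_i$
lie in $\Sigma_+$.
\end{proof}

Let $\Pi_+$ be the set of dominant weights in $(\hf+\Z)^k$ with $\la_k>0$.

\begin{proposition}\label{positive}
The simple positive modules can be listed without repetition as $L_+(\la)$,
$\la\in\Pi_+$, so that the following hold.

(a) The dimension of $L_+(\la)$ is $2^{-h}D_\la$. For $\mu\in(\hf+\Z)^k$, the
joint eigenvalue $([\mu_i]_+)_i$ of the odd generators has multiplicity
$2^{-h}\sum d_\la(\pm\mu_1,\dots,\pm\mu_k)$, summed over all signs.

(b) The module $L_+(\la)$ has a highest weight vector of weight $[\la]_+$,
unique up to a scalar. It has none of weight $[\mu]_+$ for any other
$\mu\in\Pi_+$.
\end{proposition}

\begin{proof}
The simple $U\otimes\Gamma$-modules are the products $M\otimes S$ of simple
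modules, and they determine their factors. By Lemma \ref{twist} and Theorem
\ref{simple}, the pairs $(M,S)$ with $M$ positive thus correspond bijectively
to the dominant $\la\in(\hf+\Z)^k$, via $M\otimes S\cong L'(\la)$. For $n$
odd there is only one $S$. For $n$ even, changing $S$ negates $B'_{n-1}$ and
so replaces $\la$ by $\bar\la$. In both cases $M$ corresponds to exactly one
$\la\in\Pi_+$. Now (a) follows from $\dim S=2^h$ and \eqref{prime}.

Let $\mu\in\Pi_+$. By (C), exactly one $S$ contains a vector $e\neq0$ with
$\ga_{2i-1}e=(-1)^{\lfloor\mu_i\rfloor}e$ for all $i$, and $e$ is unique up
to a scalar. The weight $\mu$ can occur in $M\otimes S$ only for this $S$,
and only on vectors $v\otimes e$. By \eqref{prime}, $v\otimes e$ satisfies
\eqref{hwv} for $[\mu]'$ exactly when $v$ satisfies it for $[\mu]_+$.
So (b) follows from Proposition \ref{unique}(a), applied to $M\otimes S$.
\end{proof}

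\subsection{The classification}\label{classif}
We now also allow $q=\pm1$, where the $q$-numbers are understood as limits.
For $q^{1/2}=1$ we have $[m]=m$, while $[m]_+$ has a pole. For
$q^{1/2}=\sqrt{-1}$ we have $[m]=(-1)^{m-1}m$ if $m\in\Z$. If $m\in\hf+\Z$,
then $[m]_+=(-1)^{\lfloor m\rfloor}m$, while $[m]$ has a pole.

\begin{theorem}\label{main} {\rm (\cite{IK}, \cite{W1})}
Let $q\in\C^\times$ not be a root of unity. Every finite-dimensional
$U'_q\so_n$-module is semisimple. Each simple one is isomorphic to exactly
one of the following.

(a) The classical modules $L(\la)$, for $\la$ dominant. They have highest
weight $[\la]$ and the character of the simple $\so_n$-module with highest
weight $\la$.

(b) The $2^{n-1}$ sign twists of $L_+(\la)$, for $\la\in\Pi_+$. They have
dimension $D_\la/2^{\lfloor(n-1)/2\rfloor}$. Those with highest weight
$[\la]_+$ itself are obtained by negating generators of even index only.

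The same holds for $q=\pm1$ if the series with poles are omitted. These are
series (b) for $q=1$, and the half-integral part of series (a) for $q=-1$.
\end{theorem}

\begin{proof}
If $q$ is not a root of unity, combine Corollary \ref{types}(a), Theorem
\ref{simple} and Proposition \ref{positive}. Different sign twists are not
isomorphic, since the sign of $B_i$ decides whether its spectrum lies in
$\Sigma_+$ or in $-\Sigma_+$. The case $q=1$ is (A).

Let $q=-1$. For any module $M$, the operators $B_i\otimes\ga_i$ make
$M\otimes\Gamma$ an $\so_n$-module. So $B_i$ is diagonalizable with
eigenvalues in $\hf\Z$, which is the disjoint union of $\Sigma_0$, $\Sigma_+$
and $-\Sigma_+$. This replaces Lemma \ref{spectrum}. The description of
neighbors and \eqref{tt} persist in the limit, so Corollary \ref{types}(a)
holds with the same proof. Positive modules are covered by Section
\ref{cliff}, with (A) in place of Theorem \ref{simple}.

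On an integral module for $q=\pm1$, replace $B_i$ by $-g(B_i)B_i$ for all odd
$i$. By \eqref{sign}, this changes the sign of $[2]$ in \eqref{rel}. The
operation is its own inverse, and it exchanges the eigenvalues $m$ and
$(-1)^{m-1}m$. So it identifies the integral modules for $q=-1$ with those
for $q=1$, preserving submodules and weights.
\end{proof}

The standard Verma module $V_m$ of \cite{W1} is the universal module
generated by a highest weight vector of weight $m$. Here $m=[\la]$ with $\la$
dominant, or $m=[\la]_+$ with $\la\in\Pi_+$.

\begin{corollary}\label{verma}
For $q$ as in Theorem \ref{main}, $V_m$ has a largest finite-dimensional
quotient, of dimension $D_\la$. It is $L(\la)$ for $m=[\la]$. For $m=[\la]_+$
it is the direct sum of the $2^h$ twists of $L_+(\la)$ by signs of even
generators.
\end{corollary}

\begin{proof}
By Propositions \ref{unique} and \ref{positive}, ${\rm Hom}_U(V_m,L)$ has
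dimension $1$ for the simple modules $L$ named here, and it is $0$ for all
other finite-dimensional simple $L$. As finite-dimensional quotients are
semisimple, the claim follows.
\end{proof}

\section{Roots of unity}

The argument of Section \ref{hw} is also valid at roots of unity if the
weights are small.

\begin{proposition}
Let $q$ be a primitive $\ell$-th root of unity with $\ell>4$, and let
$r\in\hf\Z$ with $0\le r\le\ell/4-1$. Consider the simple modules on which the
odd generators are diagonalizable with eigenvalues among
$[-r],[1-r],\dots,[r]$. Such a module is determined by its largest weight.
\end{proposition}

\begin{proof}
Let $a\ne b$ be in $r+\Z$ with $|a|,|b|\le r+1$. Then $0<|a-b|\le\ell/2$ and
$|a+b|<\ell/2$. So $q^{a-b}\ne1$ and $q^{a+b}\ne-1$, whence $[a]\ne[b]$. Also
$[2]\ne0$. Section \ref{hw} uses nothing else about $q$.
\end{proof}

\begin{remark}
The bound on the spectrum cannot be replaced by self-adjointness together
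with the bound $\la_1\le\ell/4$ on the highest weight. Let $n=3$ and
$q^{1/2}=e^{\pi\sqrt{-1}/6}$, so that $\ell=6$, $[2]=1$ and $[\hf]=1/\sqrt3$.
The real symmetric matrices
$$B_1=\frac1{\sqrt3}\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-2\end{pmatrix},\qquad
B_2=\frac1{\sqrt3}\begin{pmatrix}0&1&0\\1&0&\sqrt2\\0&\sqrt2&0\end{pmatrix}$$
satisfy \eqref{rel} and define a simple module. So do their upper left
$2\times2$ blocks. In both modules the first basis vector satisfies
\eqref{hwv} with $\la=\hf$. Hence the uniqueness of simple unitary quotients
of $V_m$, as stated in Theorem 6.6 of the preprint text of \cite{W1}, needs
an additional hypothesis.
\end{remark}

\section{Discussion}

\subsection{Comparison with other proofs}
The proof in \cite{IK} is an induction on $n$. It depends on explicit
Gelfand--Tsetlin matrices for both series, on a $q$-analog of the
Wigner--Eckart theorem, and on separate treatments of $n=3$ and $n=4$.
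The proof in \cite{W1} needs a PBW spanning set, a basis theorem for Verma
modules, and explicit formulas in the Verma modules for $n=3$ and $n=4$.
It then refers to \cite{IK} for irreducibility. The proof in \cite{Wa} goes
through a triangular decomposition of an enlarged algebra. It treats $q$ as
an indeterminate and does not cover the non-classical series.

None of these constructions is needed here, and no matrix coefficient of a
general simple module is computed. The largest saving is in irreducibility.
Wenzl \cite[Remark 5.8]{W1} suggested proving it with Casimir elements of
$U$. The full twist serves the same purpose more cheaply. Its eigenvalue is
$q^{c(\la)}$ up to a root of unity, so it separates different values of
$c(\la)$ for every $q$ which is not a root of unity, algebraic or not.

\subsection{Scope}
We have proved the classification in full, and with it the description of the
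largest finite-dimensional quotients of standard Verma modules. We have not
reproved the basis theorem for Verma modules in \cite{W1}, the explicit
generators given there for the kernels of these quotients, or the
constructions at roots of unity.

\end{document}
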